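\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}

\begin{document}

\title{Two Cables per Hub:\\ A Short Proof for Online Single-Sink Buy-at-Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online single-sink buy-at-bulk, terminals of an unknown metric arrive one
at a time, and each must be routed to a root over cables with economies of
scale. Gupta, Ravi, Talwar and Umboh proved that a deterministic algorithm can
achieve the optimal competitive ratio $O(\log k)$ for $k$ terminals. Their
proof constructs online multi-sink light approximate shortest-path trees, and
bounds the cost through embeddings into hierarchically separated trees.

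We give a short, self-contained proof that needs neither tool. The algorithm
keeps a set of hubs for each cable type and distance scale, and lays at most
two cables out of each hub. A single count pays for both the fixed and the
incremental cost, and we compare this count directly with the optimal paths,
one scale at a time.
\end{abstract}

\section{Introduction}

In (uniform) buy-at-bulk network design, an edge of length $d(e)$ that carries
$x$ units of flow costs $d(e)f(x)$, where the concave function $f$ is specified
by a list of cable types. Sharing edges saves money, so it can be worthwhile to
take a detour in order to join other traffic. In the online single-sink
problem, each arriving terminal must commit to a path to the root before the
next terminal appears. The algorithm only ever learns the distances among the
root and the terminals seen so far.

If the whole metric on $n$ points is available beforehand, routing on a random
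tree is $O(\log n)$-competitive~\cite{AA97,FRT04}. Gupta, Ravi, Talwar and
Umboh removed the randomness, the advance knowledge and the dependence on $n$.
We give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{GRTU17}}]\label{thm:main}
Online single-sink buy-at-bulk admits a deterministic algorithm whose
competitive ratio on $k\ge2$ terminals is $O(\log k)$.
\end{theorem}

The model is that of~\cite{GRTU17}. In particular, neither the metric nor $k$
is known in advance, and the hidden constant does not depend on the cables. The
bound is tight already for online Steiner tree~\cite{IW91}. Our proof relies on
no outside result.

\subsection{Our Techniques}

The proof in~\cite{GRTU17}, which is the only earlier one we know, first gives
every terminal a type. For each type it then maintains a \emph{multi-sink
LAST}, a light network in which terminals stay close to their nearest terminal
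of higher type as new ones arrive. Proving that this network is light takes a
charging argument of its own. Two further arguments charge the fixed and the
incremental cost to a hierarchically separated tree, and the embedding theorem
of~\cite{FRT04} relates that tree to the optimum. We replace these steps as
follows.

\paragraph{Hubs with two exits.}
For each cable type and each distance scale $4^j$ we keep a set of hubs. A
demand hops from hub to hub. Every hop raises its scale by one, and also raises
its type by one if a hub of the next type is in range. Among the eligible hubs
the demand always picks the \emph{oldest}. A hub therefore has only two
possible successors over the whole run, and bounding the fixed cost reduces to
counting hubs. No network has to be repaired or proved light.

\paragraph{One count for both costs.}
A terminal that finds no hub of a given type and scale nearby is marked
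\emph{unserved}, unless enough of its neighbors are marked already, in which
case it becomes a hub. The marks around a hub pay for its two cables. A demand
that fails to raise its type pays for the hop with its own mark. So the entire
cost is governed by a weighted count $\Phi$ of marks.

\paragraph{One scale at a time.}
A set of small diameter contains few marks, and terminals whose optimal paths
meet early form a set of small diameter. Integrating along the optimal paths
shows that each scale contributes $O(\OPT)$ to $\Phi$. Only $O(\log k)$ scales
matter, and so no tree embedding is needed.

\paragraph{Borrowed ideas.}
From~\cite{GRTU17} we take the thresholds $\sigma_i/\beta_{i-1}$, the use of
nets at all scales, and the two geometric sums over cable types that absorb
detours and compare the thresholds with $f$. Buying once enough unserved
witnesses have gathered nearby, and charging the purchase to them, follows
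Umboh's rent-or-buy algorithm~\cite{Umb15}. Lemma~\ref{lem:prune} is a version
of the cable pruning of Guha, Meyerson and Munagala~\cite{GMM09}. Bounding each
of $O(\log k)$ scales by a packing argument is standard for online Steiner
problems~\cite{AAB04,BC97}. Our contribution is the two-exit routing rule and
the analysis through the single quantity $\Phi$.

\subsection{Other Related Work}

The offline problem goes back to Salman et al.~\cite{SCRS97}. With a single
sink it has a constant-factor approximation~\cite{GMM09}, even by one tree that
serves all concave functions~\cite{GP12}. Routing up a hierarchy of nets is a
familiar device; Srinivasagopalan, Busch and Iyengar~\cite{SBI10} apply it to
buy-at-bulk in known graphs of low doubling dimension.

Online, Bartal, Fandina and Umboh~\cite{BFU20} give randomized algorithms with
ratio polylogarithmic in $k$ for the multi-commodity problem, and Ene et
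al.~\cite{ECKP15} treat non-uniform costs. The paper~\cite{GRTU17} also has
results on online LASTs, on spanners, and on the oblivious problem where $f$ is
unknown. We do not reprove those.

\section{Preliminaries}

An instance consists of a complete graph with metric edge lengths $d$, a root
$r$, and a finite list of cables. A cable has a fixed cost $\sigma\ge0$ and an
incremental cost $\beta\ge0$. Installing it on an edge $e$ costs
$\sigma d(e)$, and each unit sent over it costs $\beta d(e)$. Terminals arrive
online with one unit of demand each. For every terminal we irrevocably choose a
path to $r$ and install any cables that the path needs. An edge may hold several
cables. We write $\OPT$ for the offline optimum, which may use vertices that are
not terminals. Several terminals may share a location, and we ignore those
located at $r$.

Our algorithm will name a walk for each terminal and a cable for each edge of
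the walk. Erasing the cycles of the walk, and then using the installed cable of
least incremental cost on each edge, can only lower the cost.

\begin{lemma}[Pruning]\label{lem:prune}
At the loss of a factor $8$ in the competitive ratio, we may assume that the
cables are $(\sigma_0,\beta_0),\dots,(\sigma_M,\beta_M)$, where $\sigma_0=0$
and, for $1\le i\le M$,
\[
 \sigma_i\ge2\sigma_{i-1},\qquad \beta_i<\beta_{i-1}/8,\qquad
 \sigma_i+\beta_i\ge\beta_0 .
\]
\end{lemma}

\begin{proof}
Round every positive fixed cost up to a power of two. Let $c$ be the least
value of $\sigma+\beta$ over the rounded cables, and add the cable $(0,c)$. It
can be simulated at no extra cost by sending each of its units over a cable
attaining $c$. Sort the cables by fixed cost, breaking ties by incremental
cost, so that $(0,c)$ comes first. Keep the first cable, and keep a later one
exactly when its incremental cost is less than $1/8$ that of the last cable
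kept. The kept cables have distinct fixed costs, so the stated inequalities
hold. Every original cable $(\sigma,\beta)$ can be replaced by a kept one with
costs at most $2\sigma$ and $8\beta$, so the optimum grows by a factor of at
most $8$.
\end{proof}

From now on $\OPT$ refers to the pruned cables. Let $f(0)=0$ and
$f(x)=\min_i(\sigma_i+\beta_ix)$ for $x\ge1$. This function is nondecreasing,
and $f(1)=\beta_0$. Fix an optimal solution, and let $x_e$ be the number of its
paths that use edge $e$. The cost on $e$ is at least that of carrying all $x_e$
units on the highest type installed there. Hence, with $D=\max_v d(v,r)$ taken
over the terminals,
\begin{equation}\label{eq:opt}
 \OPT\ \ge\ \sum_e d(e)f(x_e)\ \ge\ \beta_0D .
\end{equation}

The next lemma is the only other lower bound we need. We write
$y(S)=\sum_{v\in S}y_v$.

\begin{lemma}[Single-Scale Bound]\label{lem:dual}
Let $\Delta>0$, and give each terminal $v$ a value $y_v\ge0$, with $y_v=0$ if
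$d(v,r)<\Delta$. If $y(S)\le f(|S|)$ for every set $S$ of terminals of diameter
at most $\Delta$, then $\Delta\sum_v y_v\le2\OPT$.
\end{lemma}

\begin{proof}
View each edge $e$ as a segment of length $d(e)$. For a point $p$ inside $e$,
let $S(p)$ be the set of terminals whose optimal path passes through $p$ within
its first $\Delta/2$ units of length. Any two of them are joined through $p$ by
a walk of length at most $\Delta$, so $y(S(p))\le f(|S(p)|)\le f(x_e)$. A
terminal with $y_v>0$ belongs to $S(p)$ for a set of points $p$ of total length
$\Delta/2$. Integrating over all edges gives
\[
 \frac\Delta2\sum_v y_v=\int y(S(p))\,dp\le\sum_e d(e)f(x_e)\le\OPT.\qedhere
\]
\end{proof}

\section{Hubs}\label{sec:hubs}

Define the thresholds $\theta_0=0$, $\theta_i=\sigma_i/\beta_{i-1}$ for
$1\le i\le M$, and $\theta_{M+1}=\infty$. For every \emph{type}
$i\in\{0,\dots,M+1\}$ and every \emph{scale} $j\in\mathbb Z$ we maintain a set
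$N_{i,j}$ of \emph{hubs}, initially $\{r\}$, and a set $U_{i,j}$ of
\emph{unserved} terminals, initially empty. When a terminal $v$ arrives, we
apply the following rule to each pair $(i,j)$ separately.

\begin{quote}
\textbf{Hub rule.} If $d(v,N_{i,j})\le2\cdot4^j$, do nothing. Otherwise, call
the members of $U_{i,j}$ within distance $4^j$ of $v$ its \emph{witnesses}. Add
$v$ to $N_{i,j}$ if it has at least $\theta_i$ witnesses, and to $U_{i,j}$ if
it has fewer.
\end{quote}

Nothing is ever removed from these sets. The extra type $M+1$ has no cable,
and its only hub is $r$. The two sets for a pair $(i,j)$ can be computed from
the arrival history when they are first needed, so the infinite range of $j$
causes no difficulty.

\begin{lemma}\label{lem:hubs}
After each arrival, the following hold for all $i$ and $j$.
\begin{enumerate}[noitemsep,label=\textup{(\alph*)}]
\item Every terminal outside $U_{i,j}$ is within distance $2\cdot4^j$ of
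  $N_{i,j}$. Every terminal in $U_{i,j}$ is at distance more than $2\cdot4^j$
  from $r$.
\item A set of terminals of diameter at most $4^j$ has fewer than $\theta_i+1$
  members in $U_{i,j}$. In particular, $U_{0,j}=\emptyset$.
\item If $1\le i\le M$, then
  $\sigma_i\,|N_{i,j}\setminus\{r\}|\le\beta_{i-1}|U_{i,j}|$.
\item Every hub of $N_{i,j}$ is within distance $3\cdot4^{j+1}$ of
  $N_{i,j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the rule. For (b), the last member of the set to
enter $U_{i,j}$ had all the earlier ones as witnesses, and it had fewer than
$\theta_i$ witnesses. For (c), the hubs are more than $2\cdot4^j$ apart, so
their witness sets are disjoint, and each hub other than $r$ has at least
$\theta_i$ witnesses.

Part (d) is trivial for $r$. Any other hub $z$ forms, together with its
witnesses, a set of at least $\theta_i+1$ terminals of diameter at most
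$2\cdot4^j\le4^{j+1}$. By (b) at scale $j+1$, one of them lies outside
$U_{i,j+1}$. By (a), that terminal is within $2\cdot4^{j+1}$ of $N_{i,j+1}$,
and it is within $4^j$ of $z$.
\end{proof}

\section{Online Buy-at-Bulk}

We now describe the routing and prove Theorem~\ref{thm:main}.

\paragraph{Routing.}
A demand has a current position $z$, type $i$ and scale $j$. It takes one step
per scale, and in step $j$ a hub is \emph{in range} if it lies within distance
$3\cdot4^j$ of $z$. The step is an \emph{upgrade} if some hub of $N_{i+1,j}$ is
in range. Hubs are ordered by arrival, with $r$ the oldest.
Algorithm~\ref{alg:main} gives the complete procedure.

\begin{algorithm}[ht]
\caption{Serving the $t$-th terminal $v$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Apply the hub rule to $v$
\STATE $z\leftarrow v$;\quad $i\leftarrow0$;\quad
  $j\leftarrow$ the largest integer with $4^j\le d(v,r)/t^2$
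\WHILE{$z\ne r$}
  \STATE $i'\leftarrow i+1$ if some hub of $N_{i+1,j}$ is in range, and
    $i'\leftarrow i$ otherwise
  \STATE $z'\leftarrow$ the oldest hub of $N_{i',j}$ in range
  \STATE Send the demand from $z$ to $z'$ on a type-$i$ cable, installing one
    if necessary
  \STATE $(z,i,j)\leftarrow(z',i',j+1)$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:route}
Every step is well defined, and the demand of $v$ reaches $r$. If its step $j$
starts with type $i$ and is not an upgrade, then $v\in U_{i+1,j}$.
\end{lemma}

\begin{proof}
In the first step, $z=v\notin U_{0,j}$, so a hub of $N_{0,j}$ is in range by
Lemma~\ref{lem:hubs}(a). In any later step, $z\in N_{i,j-1}\setminus\{r\}$.
Hence $i\le M$, and a hub of $N_{i,j}$ is in range by
Lemma~\ref{lem:hubs}(d). So $z'$ always exists.

At the start of step $j$ we have $d(v,z)\le4^j$, by induction, because
$4^j+3\cdot4^j=4^{j+1}$. Thus every hub within $2\cdot4^j$ of $v$ is in range.
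If $v\notin U_{i+1,j}$, then Lemma~\ref{lem:hubs}(a) provides such a hub in
$N_{i+1,j}$, and the step is an upgrade. Finally, once $2\cdot4^j\ge d(v,r)$,
the root is in range, and it is chosen because it is the oldest hub.
\end{proof}

\subsection{Analysis}

\paragraph{Proof outline.}
Consider the sets after all $k$ arrivals, and define
\[
 \Phi_j=4^j\sum_{i=0}^M\beta_i\,|U_{i+1,j}|,\qquad
 \Phi=\sum_{j\in\mathbb Z}\Phi_j .
\]
We bound the fixed cost and the incremental cost in terms of $\Phi$, and then
show that $\Phi=O(\log k)\OPT$.

\paragraph{Bounding the fixed cost.}
This is where the choice of the oldest hub is used.

\begin{lemma}\label{lem:fixed}
The total fixed cost is at most $24\Phi$.
\end{lemma}

\begin{proof}
Type $0$ has no fixed cost. A cable of type $i\ge1$ is installed only in some
step $j+1$ that starts at a hub $z\in N_{i,j}\setminus\{r\}$. That step ends at
the oldest hub in range in $N_{i,j+1}$, or at the oldest hub in range in
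$N_{i+1,j+1}$. Hubs are never removed, so neither of these two destinations
changes once it exists. The triple $(z,i,j)$ therefore accounts for at most two
cables, each of length at most $3\cdot4^{j+1}$. By Lemma~\ref{lem:hubs}(c), the
fixed cost is at most
\[
 \sum_j\sum_{i=1}^M 24\cdot4^j\,\sigma_i\,|N_{i,j}\setminus\{r\}|
 \le24\sum_j4^j\sum_{i=1}^M\beta_{i-1}|U_{i,j}|\le24\Phi.\qedhere
\]
\end{proof}

\paragraph{Bounding the incremental cost.}
A demand gains at most one type per step, so it may lag far behind the best hub
nearby. The lag is harmless, because an upgrade divides the incremental cost by
more than $8$ while the range only grows by a factor of $4$.

\begin{lemma}\label{lem:incr}
The total incremental cost is at most $24\Phi+10\OPT$.
\end{lemma}

\begin{proof}
Fix the $t$-th terminal $v$, and let $s$ be its first scale. If its step $j$
uses a cable of type $i$, put $w_j=\beta_i4^j$, so that the step costs at most
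$3w_j$. Let $W$ be the sum of $w_j$ over all its steps, and let $W'$ be the sum
over the steps that are not upgrades. For consecutive steps we have
$w_{j+1}\le w_j/2$ if step $j$ is an upgrade, and $w_{j+1}=4w_j$ if it is not.
Therefore $W\le w_s+W/2+4W'$, and $v$ pays at most $3W\le6w_s+24W'$.

By~\eqref{eq:opt}, $w_s\le\beta_0d(v,r)/t^2\le\OPT/t^2$. By
Lemma~\ref{lem:route}, each term $\beta_i4^j$ of $W'$ is the amount that the
membership $v\in U_{i+1,j}$ contributes to $\Phi$. Summing over all terminals
and using $6\sum_t t^{-2}<10$ proves the lemma.
\end{proof}

\paragraph{Charging to the optimal paths.}
It remains to bound $\Phi$.

\begin{lemma}\label{lem:phi}
We have $\Phi_j\le8\OPT$ for every $j$, and $\Phi\le(4\log_2k+11)\OPT$.
\end{lemma}

\begin{proof}
Fix $j$, and let $y_v$ be the sum of $\beta_i$ over all $i\in\{0,\dots,M\}$
with $v\in U_{i+1,j}$. Then $\Phi_j=4^j\sum_v y_v$, and by
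Lemma~\ref{lem:hubs}(a), $y_v=0$ whenever $d(v,r)\le2\cdot4^j$. Let $S$ be a
set of $x\ge1$ terminals of diameter at most $4^j$, and choose $m$ with
$f(x)=\sigma_m+\beta_mx$. We bound $|S\cap U_{i+1,j}|$ by $\theta_{i+1}+1$ for
$i<m$, using Lemma~\ref{lem:hubs}(b), and by $x$ for $i\ge m$. The geometric
sums from Lemma~\ref{lem:prune} then give
\[
 y(S)\le\sum_{i<m}(\sigma_{i+1}+\beta_i)+\sum_{i\ge m}\beta_ix
 \le2\sigma_m+2\beta_0+2\beta_mx\le4f(x).
\]
Lemma~\ref{lem:dual}, applied to $y/4$ with $\Delta=4^j$, yields
$\Phi_j\le8\OPT$.

Scales with $4^j\ge D$ have $y=0$ and contribute nothing. Since always
$\Phi_j\le2\beta_0k\,4^j$, the scales with $4^j\le D/k$ together contribute at
most $\frac83\beta_0D\le3\OPT$, by~\eqref{eq:opt}. At most $\log_4k+1$ scales
remain, and each contributes at most $8\OPT$.
\end{proof}

By Lemmas~\ref{lem:fixed}, \ref{lem:incr} and~\ref{lem:phi}, the cost of the
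algorithm is
\[
 \ALG\le48\Phi+10\OPT\le(192\log_2k+538)\OPT .
\]
Together with the factor $8$ from Lemma~\ref{lem:prune}, this proves
Theorem~\ref{thm:main}.\qed

\section{Conclusions}

Our algorithm uses its knowledge of $f$ in two places: to set the hub
thresholds, and to make the incremental costs fall faster than the scales grow.
It therefore does not answer the question from~\cite{GRTU17} of whether the
oblivious problem has an $O(\log k)$-competitive algorithm. Can a system of
hubs with few exits be chosen without knowing $f$?

\begin{thebibliography}{GRTU17}\small

\bibitem[AA97]{AA97}
B.~Awerbuch and Y.~Azar. Buy-at-bulk network design. In \emph{FOCS}, 1997.

\bibitem[AAB04]{AAB04}
B.~Awerbuch, Y.~Azar and Y.~Bartal. On-line generalized Steiner problem.
\emph{Theoretical Computer Science} 324, 2004.

\bibitem[BC97]{BC97}
P.~Berman and C.~Coulston. On-line algorithms for Steiner tree problems. In
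\emph{STOC}, 1997.

\bibitem[BFU20]{BFU20}
Y.~Bartal, O.~N. Fandina and S.~W. Umboh. Online probabilistic metric
embedding: a general framework for bypassing inherent bounds. In \emph{SODA},
2020. Corrected version: arXiv:2408.16298.

\bibitem[ECKP15]{ECKP15}
A.~Ene, D.~Chakrabarty, R.~Krishnaswamy and D.~Panigrahi. Online buy-at-bulk
network design. In \emph{FOCS}, 2015.

\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating
arbitrary metrics by tree metrics. \emph{Journal of Computer and System
Sciences} 69, 2004.

\bibitem[GMM09]{GMM09}
S.~Guha, A.~Meyerson and K.~Munagala. A constant factor approximation for the
single sink edge installation problem. \emph{SIAM Journal on Computing} 38,
2009.

\bibitem[GP12]{GP12}
A.~Goel and I.~Post. One tree suffices: a simultaneous $O(1)$-approximation for
single-sink buy-at-bulk. \emph{Theory of Computing} 8, 2012.

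\bibitem[GRTU17]{GRTU17}
A.~Gupta, R.~Ravi, K.~Talwar and S.~W. Umboh. LAST but not least: online
spanners for buy-at-bulk. In \emph{SODA}, 2017. arXiv:1611.00052.

\bibitem[IW91]{IW91}
M.~Imase and B.~M. Waxman. Dynamic Steiner tree problem. \emph{SIAM Journal on
Discrete Mathematics} 4, 1991.

\bibitem[SBI10]{SBI10}
S.~Srinivasagopalan, C.~Busch and S.~S. Iyengar. An oblivious spanning tree for
buy-at-bulk network design problems. arXiv:1004.0351, 2010.

\bibitem[SCRS97]{SCRS97}
F.~S. Salman, J.~Cheriyan, R.~Ravi and S.~Subramanian. Buy-at-bulk network
design: approximating the single-sink edge installation problem. In
\emph{SODA}, 1997.

\bibitem[Umb15]{Umb15}
S.~Umboh. Online network design algorithms via hierarchical decompositions. In
\emph{SODA}, 2015. arXiv:1410.4240.

\end{thebibliography}

\end{document}
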